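\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{{\cal N}}

\begin{document}

\title{Supersymmetric vacua of five-dimensional orbifold supergravity
with Fayet-Iliopoulos terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the supersymmetric Minkowski vacua of abelian 5D supergravity on $S^1/Z_2$ with integrable boundary Fayet-Iliopoulos (FI) terms. The numbers of vector multiplets and hypermultiplets are arbitrary, and the norm function is any cubic with a complete convex cone of positive kinetic terms. No expansion is made in the FI coefficients, the warping or the hyperscalar vacuum values. We prove that the vacua correspond one to one to the points of an explicit convex set. As consequences, the 4D K\"ahler potential is single valued with a positive metric on every branch, and in the minimal Higgs model the integrated FI-induced kink mass obeys a sharp bound that does not depend on the radius.
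\end{abstract}

\section{Introduction}

Supersymmetry (SUSY) and extra dimensions offer two ways to understand the hierarchies of the standard model. Orbifold models combine them. A field with a mass that is odd along the extra dimension is localized near a fixed plane, and its 4D couplings can then be exponentially small.

A Fayet-Iliopoulos (FI) term generates such a mass. With global SUSY on $S^1/Z_2$, a term proportional to $\delta(y)-\delta(y-\pi R)$ gives the gauge scalar a step-like vacuum expectation value (VEV), which charged hypermultiplets feel as a kink mass~\cite{BCCRS,GNO,MP}. Global vacua in which a charged bulk field also has a VEV were found in Refs.~\cite{MP,AHK}.

In supergravity (SUGRA), the FI term is a $Z_2$-odd coupling in the norm function~\cite{BCCRS}. Its off-shell form was derived in Refs.~\cite{Abe,ACK}, from the tensor calculus of Ref.~\cite{FKO} and the four-form mechanism of Ref.~\cite{BKV}. For one $U(1)$ and vanishing hyperscalar, these papers exhibit a SUSY vacuum whose only deformation at first order is the kink. Paccetti Correia, Schmidt and Tavartkiladze~\cite{CST} gave this vacuum exactly.

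Much less is known when hyperscalars have VEVs, since the warp factor, the gauge scalars and the hyperscalars then obey a nonlinear boundary value problem. The closest work is again Ref.~\cite{CST}. It found such vacua for two oppositely charged hypermultiplets, with no bulk cosmological constant and to leading order in the variation of the gauge scalar. For warped models with many moduli, the 4D K\"ahler potential has been evaluated in special cases or as an expansion in the matter fields~\cite{CST2,AS}. The different FI terms of a $U(1)_R$ with a $Z_2$-even gauge field were studied in Ref.~\cite{AC}, and are not considered here.

Our question is what the full set of SUSY vacua is. We answer it for general abelian field content, using two labels: the gradient of the norm function at one fixed plane, and the warp-averaged squares of the hyperscalars. The labels must satisfy the 4D $D$-flat condition and two cone conditions. We show that every such choice is realized by exactly one vacuum.

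The use of convexity follows the treatment of 4D $D$-flat directions~\cite{KN}, and the convex set is an analogue of a moment polytope~\cite{AGS}. Those theorems do not apply directly to our boundary value problem, so we give a direct proof.

\section{Formulation}

We set $M_5=1$ and work on $0\le y\le\pi R$, where the sign function $\epsilon(y)$ equals one. Values at the ends are one-sided limits. The metric is
$ds^2=e^{2K(y)}\eta_{\mu\nu}dx^\mu dx^\nu-dy^2$, and the radius $R$ is not fixed in advance.

The gauge scalars are $M^I=(\alpha^i,\beta^X)$. The $\alpha^i$ are $Z_2$-even, and the $\beta^X$ are the odd partners of the gauge fields that survive the orbifolding. The norm function $\N(M)$ is a homogeneous cubic, and its $\alpha\alpha\beta$ terms are the FI terms. We assume that $M$ lies in an open convex cone $C$ such that
\begin{equation}
\N>0 \ \ \text{and}\ \ g_{IJ}\equiv-\partial_I\partial_J\ln\N
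\ \text{is positive definite on } C,
\qquad \N=0\ \text{on }\partial C .
\label{H}
\end{equation}
Positivity of $g$ is the absence of ghosts. The last condition says that the scalar manifold $\N=1$ is closed, which is equivalent to its completeness~\cite{CNS}.

The basic example is the norm function of Ref.~\cite{Abe}, written here for any number of $U(1)$'s:
\begin{equation}
\N=\alpha^3-\tfrac12\alpha|\beta|^2+\tfrac12\alpha^2\,\xi\cdot\beta
=\alpha\Big(A\alpha^2-\tfrac12\big|\beta-\tfrac12\xi\alpha\big|^2\Big),
\qquad A=1+\tfrac18|\xi|^2 .
\label{min}
\end{equation}
The second factor is a Lorentzian quadratic form, whose logarithm is strictly concave in the forward cone. Hence (\ref{H}) holds on $C=\{|\beta-\xi\alpha/2|<\sqrt{2A}\,\alpha\}$ for all FI coefficients $\xi$.

As in Ref.~\cite{Abe}, there is one compensator, neutral under the even gauge fields, and there is no brane matter or superpotential. We allow any number of hypermultiplets, with bare kink masses $c_{ai}$ and charges $q_{aX}$. Together with the curvature parameters $k_i$, they define the covectors
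\[
\kappa=\big(\tfrac32k_i,\,0\big),\qquad
Q_a=\big(c_{ai}+\tfrac32k_i,\,q_{aX}\big).
\]
The odd hyperscalars vanish in a SUSY vacuum~\cite{CST}. We denote the magnitudes of the even ones by $v_a$, and put $v^2=\sum_av_a^2$. Their phases and the Wilson lines do not enter the equations below, and we do not count them.

With $\N_I=\partial_I\N$, the Killing conditions are~\cite{Abe,ACK,CST}
\begin{align}
\partial_y\big(e^{2K}\N_I\big)&=-4e^{2K}\Big(\kappa_I+\sum_aQ_{aI}v_a^2\Big),
\qquad \N(M)=1,\label{D}\\
\partial_y\big(e^{3K/2}v_a\big)&=\big((Q_a-\kappa)\cdot M\big)\,e^{3K/2}v_a,\label{F}\\
\N_X&=0\quad\text{at } y=0,\ \pi R .\label{bc}
\end{align}
For one $U(1)$ and one hypermultiplet, (\ref{D}) and (\ref{F}) are Eq.~(1) and the condition $F=0$ of Ref.~\cite{Abe}. Further hypermultiplets add their contributions to the source. Condition (\ref{bc}) holds because $\N_X$ is odd and (\ref{D}) has no delta-function source. For the model (\ref{min}) it gives the kink $\beta=\xi\alpha/2$ at the fixed planes.

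By a \emph{vacuum} we mean a solution of (\ref{D})--(\ref{bc}) that is smooth on the closed interval, up to a constant shift of $K$. The component derivation in Ref.~\cite{ACK} omits regulator-dependent boundary operators of higher order, while the superfield derivation in Ref.~\cite{CST} gives these equations without expanding in $\xi$. We take the equations as given and treat them exactly.

Contracting (\ref{D}) with $M^I$ gives the gravitino condition
$3\partial_yK=-2(\kappa+\sum_aQ_av_a^2)\cdot M$. With (\ref{F}), it implies
$\partial_y\ln[e^{3K}(1+v^2)]=-2\kappa\cdot M$. We fix the constant in $K$ by $e^{3K}(1+v^2)=1$ at $y=0$, and define $z(y)=\int_0^yM\,dy'$. Then
\begin{equation}
\sigma_a\equiv\frac{v_a^2}{1+v^2}=\rho_a\,e^{2Q_a\cdot z},\qquad
3K=f(z)\equiv-2\kappa\cdot z+\ln\Big(1-\sum_a\sigma_a\Big),
\label{f}
\end{equation}
with constants $\rho_a\ge0$. The function $f$ is concave on the convex domain $\sum_a\sigma_a<1$.

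Next we introduce a coordinate $t\in[0,1]$ and a momentum $p$ by
\[
L=\int_0^{\pi R}e^{2K}dy,\qquad dt=\frac{e^{2K}}{L}\,dy,\qquad
p_I=\frac{e^{2K}\N_I}{L}.
\]
Here $L$ is proportional to the square of the 4D Planck mass. With a dot for $d/dt$, Eq.~(\ref{D}) becomes
\begin{equation}
p=\nabla\ln\N(\dot z),\qquad
\dot p=2\nabla f(z)=-4\Big(\kappa+\sum_aQ_av_a^2\Big),\qquad z(0)=0 .
\label{flow}
\end{equation}
By homogeneity $p\cdot\dot z=3$. Therefore $p\cdot\ddot z+\dot p\cdot\dot z=0$, which is the conservation law
\begin{equation}
\ln\N(\dot z)+2f(z)=\text{const}=3\ln L .
\label{cons}
\end{equation}
Conversely, given a solution of (\ref{flow}) on $[0,1]$, define $L$ by (\ref{cons}), $K$ and $v_a$ by (\ref{f}), and set $dy=Le^{-2K}dt$ and $M=dz/dy$. This gives a solution of (\ref{D}) and (\ref{F}). The two descriptions are thus equivalent.

Our labels for a solution are
\begin{equation}
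p_0=p|_{y=0},\qquad
n_a=\int_0^1v_a^2\,dt=\frac{\int e^{2K}v_a^2\,dy}{\int e^{2K}dy}.
\label{labels}
\end{equation}
They determine the momentum at $y=\pi R$:
\begin{equation}
p_1=p_0-4\kappa-4\sum_an_aQ_a .
\label{p1}
\end{equation}
The boundary conditions (\ref{bc}) are now linear. They read $p_{0X}=0$ and $\sum_aq_{aX}n_a=0$.

\section{Classification of vacua}

We first find all values of $(p_0,n)$ that the bulk equations allow, and impose the boundary conditions afterwards. Let
\[
C^\circ=\{\,p:\ p\cdot e>0\ \text{for all nonzero } e\in\overline C\,\}
\]
be the open dual cone. We need two consequences of (\ref{H}).

\begin{itemize}
\item[(a)] The map $u\mapsto\nabla\ln\N(u)$ is a diffeomorphism of $C$ onto $C^\circ$. Its inverse $u(p)$ is homogeneous of degree $-1$.
\item[(b)] If $p_j\in C^\circ$ converge to $p$ and $\N(u(p_j))\le B$, then $p\in C^\circ$.
\end{itemize}

To prove (a), take $u\in C$ and a nonzero $e\in\overline C$. For $s\ge0$, $\N(u+se)$ is a positive polynomial with a strictly concave logarithm. It is not constant, so it tends to $+\infty$. By concavity its logarithm is then strictly increasing, and so $\nabla\ln\N(u)\cdot e>0$. Conversely, for $p\in C^\circ$ the strictly concave function $\ln\N(u)-p\cdot u$ tends to $-\infty$ at $\partial C$ and at infinity. It therefore has exactly one critical point. The Jacobian of the map is $-g$, which is invertible.

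To prove (b), use concavity and $p_j\cdot u(p_j)=3$. In the limit they give $\ln\N(w)\le\ln B+p\cdot w-3$ for all $w\in C$. If $p\notin C^\circ$, then $p\cdot e=0$ for some nonzero $e\in\overline C$. Taking $w=u+se$ with $s\to\infty$ gives a contradiction.

By (a), Eq.~(\ref{flow}) is a smooth first-order system for $(z,p)$ in the region $\sum_a\sigma_a<1$, $p\in C^\circ$. Let ${\cal D}$ be the set of initial data $(p_0,\rho)$, with $\rho_a\ge0$, whose solution exists in this region for $0\le t\le1$. Then (\ref{labels}) defines a continuous map
\[
\Psi:\ {\cal D}\to{\cal B}\equiv\{(p_0,n):\ n_a\ge0,\ \ p_0\in C^\circ,\ \ p_1\in C^\circ\},
\]
with $p_1$ given by (\ref{p1}). The set ${\cal B}$ is convex. Since $n_a>0$ exactly when $\rho_a>0$, the map preserves the support $S=\{a:\rho_a>0\}$. We write ${\cal D}_S$ and ${\cal B}_S$ for the parts with support $S$. They are open sets in spaces of equal dimension.

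\paragraph{Uniqueness.}
Take two solutions with the same support $S$, and let $\delta$ denote their difference. For $a\in S$ put $\theta_a=\ln\rho_a$, so that $2Q_a\cdot\delta z=\delta\ln\sigma_a-\delta\theta_a$. Equation (\ref{flow}) gives
\[
\frac{d}{dt}(\delta p\cdot\delta z)
=\delta p\cdot\delta\dot z-2\sum_{a\in S}\delta(v_a^2)\,(\delta\ln\sigma_a-\delta\theta_a).
\]
Integrating, and using $\delta z(0)=0$, we obtain
\begin{equation}
\delta p_1\cdot\delta z(1)-2\sum_{a\in S}\delta n_a\,\delta\theta_a
=\int_0^1\Big[\delta p\cdot\delta\dot z-2\sum_{a\in S}\delta(v_a^2)\,\delta\ln\sigma_a\Big]dt .
\label{mono}
\end{equation}
Both terms in the integrand are nonpositive. For the first, $p$ is the gradient of the strictly concave function $\ln\N(\dot z)$. For the second, $v_a^2$ is the gradient of $-\ln(1-\sum_b\sigma_b)$ with respect to the variables $\ln\sigma_a$. This function has a convex domain and the positive definite Hessian $v_a^2\delta_{ab}+v_a^2v_b^2$.

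The right side of (\ref{mono}) therefore vanishes only if $\dot z$ and all $\sigma_a$ agree for the two solutions, that is, only if the solutions coincide. If they have the same $(p_0,n)$, then $\delta p_1=0$ and $\delta n=0$, and the left side vanishes. Hence $\Psi$ is injective.

The same computation applies when $\delta$ is the derivative along a family of solutions. With $w_a=\delta\ln\sigma_a$, the right side of (\ref{mono}) becomes
\begin{equation}
-\int_0^1\Big[g(\delta\dot z,\delta\dot z)+2\sum_{a\in S}v_a^2w_a^2
+2\Big(\sum_{a\in S}v_a^2w_a\Big)^2\Big]dt .
\label{lin}
\end{equation}
This is negative unless $\delta p_0=0$ and $\delta\theta=0$. So the Jacobian of $\Psi$ on ${\cal D}_S$ is invertible, and $\Psi({\cal D}_S)$ is open in ${\cal B}_S$.

\paragraph{Absence of singularities.}
Differentiating the first equation of (\ref{flow}) gives $\ddot z=-2g^{-1}\nabla f$. It follows that
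\begin{equation}
\frac{d^2f}{dt^2}=\dot z^I\dot z^J\partial_I\partial_Jf-2g^{-1}(\nabla f,\nabla f)\le0 .
\label{conc}
\end{equation}
This is a form of the familiar concavity of the warp factor~\cite{FGPW}. By (\ref{cons}), $\ln\N(\dot z)$ is a convex function of $t$.

Now consider all solutions whose labels lie in a given compact subset of ${\cal B}$. The following bounds are uniform in $t$ and in the solution.
\begin{enumerate}
\item The momentum $p(t)$ is bounded, by (\ref{flow}) and $0\le\int_0^tv_a^2\,dt'\le n_a$.
\item By convexity, $\N(\dot z)$ is at most the larger of $\N(u(p_0))$ and $\N(u(p_1))$. These are bounded, because $p_0$ and $p_1$ stay in a compact subset of $C^\circ$.
\item By (b), $p(t)$ then stays in a compact subset of $C^\circ$. So $\dot z$ stays in a compact subset of $C$, and both $z$ and $|\ln\N(\dot z)|$ are bounded.
\item By (\ref{f}) and (\ref{cons}), $\ln(1+v^2)$ differs from $\frac12\ln\N(\dot z)-2\kappa\cdot z$ by a quantity independent of $t$. Its oscillation is therefore bounded. Since $\min_tv^2\le\sum_an_a$, the function $v^2$ is bounded, and $\sum_a\sigma_a$ stays away from $1$.
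\end{enumerate}
The trajectories thus remain in a compact part of the region where (\ref{flow}) is smooth. Any sequence of them has a subsequence that converges to a solution on $[0,1]$. This shows that $\Psi$ is proper. In particular, $\Psi({\cal D}_S)$ is closed in ${\cal B}_S$.

\paragraph{Existence.}
The set ${\cal D}_S$ is not empty. Choose $\rho$ with support $S$ and $\sum_a\rho_a<1$, and let $p_0=s\hat p$ with $\hat p\in C^\circ$. While $z$ lies in a small fixed ball about the origin, $\dot p$ is bounded independently of $s$, and so $\dot z=u(p)=O(1/s)$. For large $s$ the solution does not leave the ball before $t=1$.

Hence $\Psi({\cal D}_S)$ is a nonempty, open and closed subset of the convex set ${\cal B}_S$, and is all of it. Being a proper continuous bijection, $\Psi$ is a homeomorphism of ${\cal D}$ onto ${\cal B}$.

It remains to impose the linear boundary conditions. With $C^\circ_+=\{p\in C^\circ:\ p_X=0\ \text{for all }X\}$, we reach our main result.

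\begin{quote}
{\bf Theorem.} {\it Under assumption (\ref{H}), the labels (\ref{labels}) give a one-to-one correspondence between the supersymmetric vacua and the convex set
\begin{equation}
{\cal P}=\Big\{(p_0,n):\ n_a\ge0,\ \ \sum_aq_{aX}n_a=0,\ \
p_0\in C^\circ_+,\ \ p_0-4\kappa-4\sum_an_aQ_a\in C^\circ_+\Big\}.
\label{P}
\end{equation}
The vacuum depends continuously on its labels, and smoothly at fixed support.}
\end{quote}

\section{Some physical consequences}

\paragraph{When SUSY is unbroken.}
The FI coefficients enter (\ref{P}) only through $C^\circ_+$. A vacuum exists if and only if $\overline C$ contains no nonzero vector with all $\alpha^i=0$. Indeed, such a vector is annihilated by every $p$ with $p_X=0$, so that $C^\circ_+$ is empty. If there is no such vector, each nonempty slice $\alpha=\text{const}$ of $C$ is bounded. Then $\N$ has an interior maximum on the slice, where $\hat p=\nabla\ln\N$ lies in $C^\circ_+$.

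In the latter case $(s\hat p,n)\in{\cal P}$ for any $n_a\ge0$ with $\sum_aq_{aX}n_a=0$ and all large $s$. So every 4D $D$-flat configuration, however large, is the average of a smooth 5D vacuum. By convexity, each such vacuum is continuously connected to those with $v=0$.

For the model (\ref{min}), $C^\circ_+$ is a half-line. At both fixed planes $\beta=\xi\alpha/2$ and $\alpha=A^{-1/3}$, so $p_0$ reduces to the number $3A^{1/3}e^{2K(0)}/L$. The complete list of vacua is
\begin{equation}
n_a\ge0,\qquad \sum_aq_{aX}n_a=0,\qquad p_0>\max(0,\nu),
\label{list}
\end{equation}
where $\nu=6k+\sum_a(6k+4c_a)n_a$. This set does not depend on $\xi$. From (\ref{p1}), the warp hierarchy is exactly
\[
e^{2K(\pi R)-2K(0)}=1-\nu/p_0 .
\]
For a given $D$-flat $n$ with $\nu>0$, each value of this ratio in $(0,1)$ occurs in exactly one vacuum. For $\nu<0$ the same holds for each value in $(1,\infty)$.

The kink vacuum of Refs.~\cite{Abe,ACK,CST} is the edge $n=0$ of (\ref{list}). There $\beta=\xi\alpha/2$ everywhere, $\partial_yK=-kA^{-1/3}$, and
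$p_0=6k/(1-e^{-2\pi RkA^{-1/3}})$, read as a limit when $k=0$. Along this edge $R$ decreases from $\infty$ to $0$. By continuity and the intermediate value theorem, any prescribed radius is also realized for every sufficiently small $D$-flat $n$.

\paragraph{The K\"ahler potential.}
Fix the support $S$. In the $N=1$ description, $T^i=z^i(1)=\int\alpha^i dy$ and $\theta_a=\ln\rho_a$ are, up to normalization, the real parts of holomorphic coordinates. Complexified gauge transformations act as $\theta_a\to\theta_a+2q_{aX}\eta^X$.

According to Refs.~\cite{CST2,AS}, the tree-level K\"ahler potential is, up to a constant, $-3$ times the logarithm of the stationary value of
\[
\int dy\ \N(\partial_yz)^{1/3}\,e^{2f(z)/3}.
\]
Here the heavy vector superfields are integrated out, so the components $z^X$ are free at both ends. The stationarity conditions are (\ref{D}) and (\ref{bc}), and the stationary value is $L$. Thus ${\cal K}=-3\ln L$.

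For two vacua, $\delta p_1\cdot\delta z(1)=\delta p_{1i}\,\delta T^i$ and $\sum_aq_{aX}\delta n_a=0$. The left side of (\ref{mono}) therefore vanishes if they have the same $T$ and gauge-equivalent $\theta$. We conclude that \emph{each value of the moduli and each complexified gauge orbit carry at most one vacuum}, so ${\cal K}$ is single valued. By (\ref{lin}) and equality of dimensions, $T$ and the gauge-invariant combinations of $\theta$ are smooth coordinates on each branch.

Varying $3\ln L=\int_0^1[\ln\N(\dot z)+2f]\,dt$ and using (\ref{flow}), we find
\begin{equation}
d{\cal K}=-p_{1i}\,dT^i+2\sum_{a\in S}n_a\,d\theta_a .
\end{equation}
So $p_1$ and $n$ are the moment maps for the shifts of the imaginary parts, and ${\cal P}$ is the moment image up to an affine change of variables. The Hessian of ${\cal K}$ is $-\delta p_{1i}\delta T^i+2\sum_a\delta n_a\delta\theta_a$, which is minus the expression (\ref{lin}). The K\"ahler metric is therefore positive at every vacuum, for any warping and any size of the VEVs.

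\paragraph{Screening of the kink mass.}
By (\ref{F}), the gauge scalar changes the zero-mode profile of a field of charge $q'$ by the factor $\exp(q'\int\beta\,dy)$ between the fixed planes. For $v=0$ this exponent grows linearly with $R$. A Higgs VEV changes this behavior.

Take the model of Ref.~\cite{CST}, namely (\ref{min}) with one $U(1)$, two hypermultiplets of charges $\pm q\neq0$, and $k=c_\pm=0$. We may assume $\xi>0$. On the Higgs branch, the gauge invariant
\[
m=\frac{2v_+v_-}{1+v^2}\in(0,1)
\]
is independent of $y$, by (\ref{f}). With $\chi=\ln(v_+/v_-)$ we have $\partial_y\chi=2q\beta$ and $e^{3K}=1-m\cosh\chi$. The $\alpha$ component of (\ref{D}) then says that
\begin{equation}
(1-m\cosh\chi)^{2/3}\,h(r)=\text{const},\qquad
h(r)\equiv\N_\alpha=\frac{3+\xi r-r^2/2}{(1+\xi r/2-r^2/2)^{2/3}},
\label{first}
\end{equation}
where $r=\beta/\alpha$. The derivative
\[
h'(r)=\frac{r\,(6+\xi^2-\xi r+r^2)}{6\,(1+\xi r/2-r^2/2)^{5/3}}
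\]
has the sign of $r$, so $h\ge h(0)=3$.

At both fixed planes $r=\xi/2$ and $h=3A^{1/3}$, so $|\chi|$ takes the same value $\chi_b$ there. Since $n_+=n_-$, the function $\chi$ vanishes at some point, where we write $r=r_0$. Then (\ref{first}) gives
\[
1-m\cosh\chi_b=(1-m)\Big(\frac{h(r_0)}{3A^{1/3}}\Big)^{3/2}\ge\frac{1-m}{\sqrt A}.
\]
Using $|q\int\beta\,dy|=\frac12|\chi(\pi R)-\chi(0)|\le\chi_b$, we obtain
\begin{equation}
\cosh\Big(q\int_0^{\pi R}\beta\,dy\Big)\ \le\
1+\frac{1-m}{m}\Big(1-\frac1{\sqrt{1+\xi^2/8}}\Big)
\label{screen}
\end{equation}
for every radius.

This bound is sharp for all $m$ and $\xi$. Start the bulk flow at $\chi=0$ with $0<r_0<\xi/2$, and follow it in both directions. By (\ref{first}), $r$ increases with $|\chi|$. As long as $r\le\xi/2$, the fields stay bounded and $|\partial_y\chi|$ stays away from zero. So $r$ reaches $\xi/2$ at a finite distance on each side, and we get a vacuum with $|q\int\beta\,dy|=\chi_b$. As $r_0\to0$, this approaches equality in (\ref{screen}). In the same limit $R\to\infty$, because $\chi=r=0$ is a fixed point of the flow.

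An arbitrarily small Higgs VEV therefore stops the FI-induced hierarchy from growing with the radius. A simpler bound holds for any $k$ when $c_\pm=-3k/2$. Then $m$ is again constant, and $\sum_a\sigma_a=m\cosh\chi<1$ gives $\cosh(q\int\beta\,dy)<1/m$.

\section{Summary}

We have determined all solutions of the Killing conditions (\ref{D})--(\ref{bc}) for abelian orbifold SUGRA with integrable FI terms and a norm function obeying (\ref{H}). They are labelled uniquely by the points of the convex set (\ref{P}). In the minimal model the known kink vacuum is one edge of this set, and the set is independent of the FI coefficients. The K\"ahler potential is single valued, with a positive metric on every branch. On the minimal Higgs branch, the integrated kink mass obeys the sharp bound (\ref{screen}).

The analysis is classical. It does not cover non-abelian groups, brane matter, or hyperscalar manifolds that need more than one compensator.

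\end{document}
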